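\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[square,authoryear]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\hfill$\blacksquare$\par\medskip}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{A Short Proof of Affine Lie-Poisson Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the affine Lie-Poisson reduction theorem of Gay-Balmaz and Ratiu. The reduced symplectic form, the Poisson bracket, and the equations of motion all follow from one identity, which is checked by inspection along the group orbits and along the cotangent fibers. The semidirect product theorem used for complex fluids is then obtained without reduction by stages.
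\end{abstract}

\section{Introduction}\label{Introduction}

A Hamiltonian system on a Lie group that transports a parameter $a$ by an affine action obeys the \textit{affine Lie-Poisson equations}
\begin{equation}\label{ALP}
\left\lbrace
\begin{array}{l}
\displaystyle\dot\mu=-\ad^*_{\frac{\delta h}{\delta\mu}}\mu-\frac{\delta h}{\delta a}\diamond a+\dd c^T\left(\frac{\delta h}{\delta a}\right),\\[4mm]
\displaystyle\dot a=-a\frac{\delta h}{\delta\mu}-\dd c\left(\frac{\delta h}{\delta\mu}\right),
\end{array}\right.
\end{equation}
where $\mu$ is the momentum, $h$ is the Hamiltonian, and $c$ is the translation part of the action (see \S\ref{Semidirect} for the notation). The case $c=0$ is the semidirect product theory of \cite{MaRaWe1984}. Terms involving $c$ occur in Yang-Mills magnetohydrodynamics, superfluids, and liquid crystals; see \cite{HoKu1988} and \cite{Ho2002}.

The origin of these terms was explained by \cite{GBRa2008}. Their main theorem (Theorem 2.2 there) says that the canonical cotangent bundle of a Lie group, reduced by a cotangent lift \textit{plus an affine term}, yields affine coadjoint orbits. Their Theorem 3.2 deduces \eqref{ALP} with the help of reduction by stages. The theory is developed further in \cite{GBRa2009}.

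Their argument trades the affine term for a magnetic term and then relies on the reduction theory of magnetic cotangent bundles of groups, for which see \cite{MaMiOrPeRa2007} and the summary in \cite{OrRa2005}. That theory starts from the explicit expression of the symplectic form on $G\times\g^*$, which comes from the Maurer-Cartan equation, and computes the reduced structures from it. A second route passes through a central extension of the group, when one exists. Both routes to the affine bracket are presented in the recent paper of \citet[\S3]{NiQi2026}. The treatment closest to ours is that of \cite{LiMa1987} and \citet[Theorem 4.5.4]{Ma2014}, who construct from a symplectic cocycle a left and a right Hamiltonian action on $T^*G$ and determine both momentum maps.

In this paper we show that the symplectic form never has to be computed on $G\times\g^*$. The group orbits in $T^*G$ are complementary to the fibers. A vector tangent to a momentum level set pairs to zero with the orbits, by the definition of a momentum map. It pairs with the fibers through its projection to $G$, by the definition of the canonical form. These two observations give identity \eqref{key}, from which the reduced form, the bracket, and the dynamics are read off. We use no reduction theorem, no Maurer-Cartan equation, and no central extension. Even the fact that the orbit form is well defined and symplectic comes out of the proof.

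Only this derivation is offered as new. The theorems are those of Gay-Balmaz and Ratiu. Identity \eqref{key} is known in substance: it describes the momentum map of the second action of Libermann and Marle, an instance of a dual pair in the sense of \cite{We1983}. Viewing a momentum level set in $T^*G$ as a graph over $G$ goes back to \cite{MaWe1974}, and the link between the reduced equations and conservation of momentum goes back to \cite{Ar1966}. Items \textbf{i}--\textbf{iii} of Theorem \ref{main} are proved by the usual argument with an invariant one-form.

\medskip

We end the introduction by fixing conventions. Groups and vector spaces are finite dimensional and all maps are smooth. As in \cite{GBRa2008}, the application to diffeomorphism groups is formal.

\paragraph{Cotangent bundles.} Let $\pi:P=T^*G\to G$ be the projection, and regard $\g^*=T^*_eG$ as a subset of $P$. Translations of vectors and covectors are written by juxtaposition. Thus $\beta g=R^{T^*}_g(\beta)$ is the cotangent lift of right translation, $\langle\beta g,wg\rangle=\langle\beta,w\rangle$, and $\Ad^*_g\lambda=g^{-1}\lambda g$. We put $\xi^L(f):=f\xi$, and $\J_R(\beta_f):=f^{-1}\beta_f$ for $\beta_f\in T^*_fG$.

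The canonical one-form $\Theta(\beta)(w)=\langle\beta,T\pi(w)\rangle$ is invariant under cotangent lifts. We write $\Omega=\Omega_{\rm can}=-\dd\Theta$, $\ii_{X_F}\Omega=\dd F$, and $\{F,K\}=\Omega(X_F,X_K)$. Since $\Omega=\dd q^i\wedge\dd p_i$ in cotangent coordinates, a covector $\nu\in T^*_gG$, seen as a vertical vector at a point of that fiber, satisfies
\begin{equation}\label{vertical}
\Omega(w,\nu)=\langle\nu,T\pi(w)\rangle.
\end{equation}

\paragraph{Momentum maps.} Let $\Psi$ be a right action of $G$ on $P$ with generators $\xi_P$. A \textit{momentum map} is a map $\J:P\to\g^*$ with $\ii_{\xi_P}\Omega=\dd\langle\J,\xi\rangle$ for all $\xi\in\g$. It has the \textit{nonequivariance cocycle} $\sigma:G\to\g^*$ if
\begin{equation}\label{cocycle}
\J\circ\Psi_g-\Ad^*_g\circ\,\J=\sigma(g)\quad\text{on all of }P.
\end{equation}
For a symplectic action, the left hand side is locally constant (\cite{So1970}). Indeed, $\Psi_g^*\xi_P=(\Ad_g\xi)_P$, so pulling back the defining equation gives $\dd\langle\J\circ\Psi_g,\xi\rangle=\dd\langle\J,\Ad_g\xi\rangle$.

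The \textit{reduced form} on a quotient of $\J^{-1}(\mu)$ is the form whose pull-back to $\J^{-1}(\mu)$ is the restriction of $\Omega$. Orbits carry their smooth structure as homogeneous spaces.

\section{Reduction by Affine Cotangent Lifts}\label{Reduction}

This section states and proves the reduction theorem. Given covectors $C_g(f)\in T^*_{fg}G$ depending smoothly on $f,g\in G$, define
\begin{equation}\label{action}
\Psi_g(\beta_f):=\beta_fg+C_g(f).
\end{equation}
For a one-form $\alpha$ on $G$, let $t_\alpha(\beta_f):=\beta_f-\alpha(f)$ be the fiber translation.

\begin{lemma}\label{one_form}
The map $\Psi$ is a right action if and only if $C_g(f)=\alpha(fg)-\alpha(f)g$ for some one-form $\alpha$, that is,
\begin{equation}\label{conjugation}
t_\alpha\circ\Psi_g=R^{T^*}_g\circ t_\alpha.
\end{equation}
In this case $\alpha(g):=C_g(e)$ is the only such one-form with $\alpha(e)=0$.
\end{lemma}

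\begin{proof}
If \eqref{conjugation} holds, $\Psi$ is conjugate to an action. If $\Psi$ is an action, then $\alpha(g):=\Psi_g(0_e)=C_g(e)$ vanishes at $e$, and $\alpha(fg)=\Psi_g(\alpha(f))=\alpha(f)g+C_g(f)$. Uniqueness follows by taking $f=e$.
\end{proof}

\begin{theorem}[Gay-Balmaz and Ratiu]\label{main}
Let $\Psi$ be a right action of the form \eqref{action}, and let $\alpha(g)=C_g(e)$.
\begin{itemize}
\item[\bf i] The map $t_\alpha:(T^*G,\Omega)\to(T^*G,\Omega-\pi^*\dd\alpha)$ is symplectic and carries $\Psi_g$ to $R^{T^*}_g$.
\item[\bf ii] If $\dd\alpha$ is right invariant, then $\Psi$ preserves $\Omega$.
\item[\bf iii] If $\phi:G\to\g^*$ satisfies $\ii_{\xi^L}\dd\alpha=\dd\langle\phi,\xi\rangle$ for all $\xi\in\g$, then
\[
\J_\alpha:=\J_R\circ t_\alpha-\phi\circ\pi
\]
is a momentum map for $\Psi$ on $(T^*G,\Omega)$. One may normalize $\phi(e)=0$, and then the nonequivariance cocycle of $\J_\alpha$ is $\sigma=-\phi$.
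\item[\bf iv] With this normalization, let $G^\sigma_\mu$ and $\mathcal{O}^\sigma_\mu$ be the isotropy group and the orbit of $\mu\in\g^*$ under $\lambda\cdot g:=\Ad^*_g\lambda+\sigma(g)$, and put $\Sigma(\xi,\cdot):=-T_e\sigma(\xi)$. The invariant map $\psi(\beta_g):=\Psi_{g^{-1}}(\beta_g)$ induces a symplectic diffeomorphism from the reduced space $(\J_\alpha^{-1}(\mu)/G^\sigma_\mu,\Omega_\mu)$ onto $(\mathcal{O}^\sigma_\mu,\omega^+_\sigma)$, where
\[
\omega^+_\sigma(\lambda)\big(\ad^*_\xi\lambda-\Sigma(\xi,\cdot),\ad^*_\eta\lambda-\Sigma(\eta,\cdot)\big)=\langle\lambda,[\xi,\eta]\rangle-\Sigma(\xi,\eta).
\]
\end{itemize}
\end{theorem}

Here, as in the original statement, the assertions about $\sigma$ presuppose that $\J_\alpha$ has a nonequivariance cocycle. We prove that it does when $G$ is connected. For disconnected $G$ this is a hypothesis; see Remark \ref{disconnected}.

\medskip

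\begin{proof}
\textbf{i, ii.} Put $\vartheta:=t_\alpha^*\Theta=\Theta-\pi^*\alpha$. Since $\pi\circ t_\alpha=\pi$, we have
\begin{equation}\label{split}
\Omega=-\dd\vartheta-\pi^*\dd\alpha=t_\alpha^*(\Omega-\pi^*\dd\alpha).
\end{equation}
Together with \eqref{conjugation}, this is \textbf{i}. By \eqref{conjugation} again, $\vartheta$ is $\Psi$-invariant. As $\Psi$ covers right translation, \textbf{ii} follows from \eqref{split}.

\medskip

\noindent\textbf{iii.} We have $\vartheta(\xi_P)=\langle\J_R\circ t_\alpha,\xi\rangle$, because $\xi_P$ projects to $\xi^L$. Cartan's formula for the invariant form $\vartheta$ therefore turns \eqref{split} into
\begin{equation}\label{Cartan}
\ii_{\xi_P}\Omega=\dd\langle\J_R\circ t_\alpha,\xi\rangle-\pi^*\ii_{\xi^L}\dd\alpha.
\end{equation}
So $\J_\alpha$ is a momentum map. Subtracting a constant gives $\phi(e)=0$, and then $\J_\alpha$ is the identity on $\g^*$. If $G$ is connected, each $\Psi_g$ is a composition of Hamiltonian flows, so the left hand side of \eqref{cocycle} is constant on the connected manifold $P$ and $\sigma$ exists. Whenever $\sigma$ exists, evaluating \eqref{cocycle} at $0_e$ gives $\sigma(g)=\J_\alpha(\alpha(g))=-\phi(g)$.

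\medskip

\noindent\textbf{iv.} Identify $G\times\g^*$ with $T^*G$ by $(g,\lambda)\mapsto\Psi_g(\lambda)=\lambda g+\alpha(g)$. Since $\Psi$ is an action and $\J_\alpha$ is the identity on $\g^*$ and satisfies \eqref{cocycle},
\begin{equation}\label{coordinates}
\Psi_{g'}(g,\lambda)=(gg',\lambda),\qquad\psi(g,\lambda)=\lambda,\qquad\J_\alpha(g,\lambda)=\lambda\cdot g.
\end{equation}
Applying $\J_\alpha$ to the first equality shows that $\lambda\cdot g$ is a right action. Its generators are $\lambda\cdot\xi:=\ad^*_\xi\lambda-\Sigma(\xi,\cdot)$.

Thus $\J_\alpha^{-1}(\mu)$ is the graph $\{(g,\mu\cdot g^{-1})\mid g\in G\}$. On this copy of $G$, the group $G^\sigma_\mu$ acts by right translation and $\psi$ is the orbit map. Hence $\psi$ induces the standard diffeomorphism $G/G^\sigma_\mu\to\mathcal{O}^\sigma_\mu$. Differentiating the curves $(\exp(t\xi)g,\lambda\cdot\exp(-t\xi))$ in the graph, we see that its tangent space at $(g,\lambda)$ consists of the vectors
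\[
Y_\xi:=(\xi g,-\lambda\cdot\xi),\qquad\xi\in\g.
\]
We claim that
\begin{equation}\label{key}
\boxed{\ \ii_{Y_\xi}\Omega=\dd\langle\psi,\xi\rangle\quad\text{on }T_{(g,\lambda)}P.\ }
\end{equation}
It suffices to test this on each factor of $G\times\g^*$.
\begin{itemize}
\item The vector $(g\eta,0)$ is $\eta_P$. Both sides vanish on it, since $\Omega(Y_\xi,\eta_P)=-\dd\langle\J_\alpha,\eta\rangle(Y_\xi)=0$ and $\psi$ is invariant.
\item The vector $(0,\nu)$ is the vertical vector $\nu g$. By \eqref{vertical}, both sides take the value $\langle\nu g,\xi g\rangle=\langle\nu,\xi\rangle$ on it.
\end{itemize}
This proves \eqref{key}. Consequently
\begin{equation}\label{form}
\Omega(Y_\xi,Y_\eta)=-\dd\langle\psi,\eta\rangle(Y_\xi)=\langle\lambda\cdot\xi,\eta\rangle=\langle\lambda,[\xi,\eta]\rangle-\Sigma(\xi,\eta).
\end{equation}
In particular $\langle\lambda\cdot\xi,\eta\rangle$ is skew in $(\xi,\eta)$, and it vanishes for all $\eta$ exactly when $\lambda\cdot\xi=0$. So $\omega^+_\sigma$ is well defined and nondegenerate. Since $T\psi(Y_\xi)=-\lambda\cdot\xi$, formula \eqref{form} says that $\psi^*\omega^+_\sigma$ is the restriction of $\Omega$ to $\J_\alpha^{-1}(\mu)$. As $\psi:\J_\alpha^{-1}(\mu)\to\mathcal{O}^\sigma_\mu$ is a surjective submersion, $\omega^+_\sigma$ is smooth and closed, and it corresponds to the reduced form $\Omega_\mu$.
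\end{proof}

The same identity gives the Poisson reduction and the dynamics.

\begin{corollary}\label{Poisson}
In the situation of item {\bf iv}, the quotient map $\psi:T^*G\to\g^*$ is Poisson for the affine Lie-Poisson bracket
\[
\{h,k\}^+_\sigma(\lambda)=\left\langle\lambda,\left[\frac{\delta h}{\delta\lambda},\frac{\delta k}{\delta\lambda}\right]\right\rangle-\Sigma\left(\frac{\delta h}{\delta\lambda},\frac{\delta k}{\delta\lambda}\right),
\]
whose symplectic leaves are the connected components of the orbits $(\mathcal{O}^\sigma_\mu,\omega^+_\sigma)$. A curve $\Psi_{g(t)}(\lambda(t))$ solves Hamilton's equations for $h\circ\psi$ if and only if
\begin{equation}\label{dynamics}
\dot\lambda=-\lambda\cdot\frac{\delta h}{\delta\lambda},\qquad\dot g=\frac{\delta h}{\delta\lambda}\,g.
\end{equation}
\end{corollary}

\begin{proof}
Every point lies on a level set of $\J_\alpha$, so \eqref{key} holds everywhere. It gives $X_{h\circ\psi}(g,\lambda)=Y_{\delta h/\delta\lambda}$, which is \eqref{dynamics}. Then \eqref{form} gives $\{h\circ\psi,k\circ\psi\}=\{h,k\}^+_\sigma\circ\psi$, and the Jacobi identity descends because $\psi$ is onto. The Hamiltonian vectors $-\lambda\cdot\delta h/\delta\lambda$ fill the tangent space of the orbit, and $\omega^+_\sigma$ evaluated on two of them is the bracket. This identifies the leaves.
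\end{proof}

\begin{remark}\label{recognition}\normalfont
In examples there is no need to compute $\dd\alpha$. Suppose that $\Psi$ has a momentum map $\J$ with cocycle $\sigma$, and that $\J$ is the identity on $\g^*$. At $\Psi_g(\lambda)$ the maps $\J$ and $\J_R\circ t_\alpha$ take the values $\Ad^*_g\lambda+\sigma(g)$ and $\Ad^*_g\lambda$. Hence $\J=\J_R\circ t_\alpha+\sigma\circ\pi$. Identity \eqref{Cartan}, whose proof did not involve $\phi$, now shows that $\phi:=-\sigma$ satisfies the hypothesis of \textbf{iii}, with $\J_\alpha=\J$. Likewise, by \eqref{split}, $\dd\alpha$ is invariant as soon as $\Psi$ is symplectic.
\end{remark}

\begin{remark}\label{disconnected}\normalfont
For disconnected $G$ the cocycle need not exist. Take $G=\mathbb{R}\times\mathbb{Z}_2$ and $C=0$, and let $\phi$ be $0$ on the identity component and $1$ on the other. For $g$ in the second component, the left hand side of \eqref{cocycle} is $\phi(f)-\phi(fg)$, which takes both values $\pm1$. There is then no affine action to which item \textbf{iv} could refer.
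\end{remark}

\section{Affine Reduction for Semidirect Products}\label{Semidirect}

We now derive \eqref{ALP}. No connectedness assumption is needed in this section.

Let $\rho$ be a right representation of $G$ on $V$. Let $S=G\,\circledS\,V$ be the group with product $(f,u)(g,v)=(fg,v+\rho_g(u))$, and let $\s$ be its Lie algebra. Write $u\xi$ and $a\xi$ for the generators of $\rho_g$ on $V$ and of $\rho^*_{g^{-1}}$ on $V^*$, and define $u\diamond a\in\g^*$ by
\[
\langle u\diamond a,\xi\rangle:=-\langle a\xi,u\rangle=\langle a,u\xi\rangle.
\]
Let $c:G\to V^*$ satisfy $c(fg)=\rho^*_{g^{-1}}(c(f))+c(g)$, so that $\theta_g(a):=\rho^*_{g^{-1}}(a)+c(g)$ is a right action. Put $\dd c:=T_ec$, with transpose $\dd c^T:V\to\g^*$. On $T^*S=T^*G\times V\times V^*$ consider the right action
\begin{equation}\label{S_action}
\Psi_{(g,v)}(\beta,u,a):=(\beta g,\,v+\rho_g(u),\,\theta_g(a)).
\end{equation}
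This is the cotangent lift of right translation, followed by the translation of $V^*$ by the constant $c(g)$. It is therefore symplectic and of the form \eqref{action}, with $\alpha(g,v)=(0_g,v,c(g))$.

\begin{lemma}\label{S_momentum}
The action \eqref{S_action} has the momentum map and the nonequivariance cocycle
\begin{align*}
\J(\beta,u,a)&=\left(\J_R(\beta)+u\diamond a-\dd c^T(u),\,a\right),\\
\sigma(g,v)&=\left(v\diamond c(g)-\dd c^T(v),\,c(g)\right).
\end{align*}
All hypotheses of Theorem \ref{main} hold, with $\phi=-\sigma$ and $\J_\alpha=\J$.
\end{lemma}

\begin{proof}
We have
\[
\langle\J,(\xi,w)\rangle=\langle\J_R(\beta),\xi\rangle+\langle a,w+u\xi\rangle-\langle\dd c(\xi),u\rangle.
\]
The first term generates the cotangent lift on $T^*G$, by \eqref{Cartan} with $\alpha=0$. Hamilton's equations on $V\times V^*$ for the other two terms are $\dot u=w+u\xi$ and $\dot a=a\xi+\dd c(\xi)$. Together these form the generator of \eqref{S_action}, so $\J$ is a momentum map.

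The left hand side of \eqref{cocycle} is locally constant, and each component of $T^*S$ contains a point $(0_f,0,0)$. Since $\J$ vanishes there, the value on that component is $\J(0_{fg},v,c(g))=\sigma(g,v)$, whatever $f$ is. Finally, $\J$ is the identity on $\s^*$, so Remark \ref{recognition} applies.
\end{proof}

\paragraph{Orbits and brackets.} By \eqref{coordinates}, the affine action on $\s^*$ is $(\mu,a)\cdot(g,v)=\J(\mu g,v,\theta_g(a))$. The reduced spaces are therefore the orbits
\[
\mathcal{O}^\sigma_{(\mu,a)}=\left\{\left(\Ad^*_g\mu+v\diamond\theta_g(a)-\dd c^T(v),\,\theta_g(a)\right)\;\middle|\;(g,v)\in S\right\},
\]
and the generators are
\begin{equation}\label{S_generator}
(\mu,a)\cdot(\xi,u)=\left(\ad^*_\xi\mu+u\diamond a-\dd c^T(u),\,a\xi+\dd c(\xi)\right).
\end{equation}
By \eqref{form}, the value of $\omega^+_\sigma$ on the generators of $(\xi,u)$ and $(\eta,w)$ is the pairing of \eqref{S_generator} with $(\eta,w)$, namely\footnote{In the orbit form displayed in \S3 of the arXiv version of \cite{GBRa2008}, the last two terms are printed with the opposite sign. The sign given here agrees with their Theorem 2.2 and with their bracket.}
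\begin{equation}\label{S_bracket}
\langle\mu,[\xi,\eta]\rangle+\langle a,u\eta-w\xi\rangle+\langle\dd c(\xi),w\rangle-\langle\dd c(\eta),u\rangle.
\end{equation}
By Corollary \ref{Poisson}, the reduced bracket $\{h,k\}^+_\sigma(\mu,a)$ is the same expression with
\[
(\xi,u)=\left(\frac{\delta h}{\delta\mu},\frac{\delta h}{\delta a}\right),\qquad(\eta,w)=\left(\frac{\delta k}{\delta\mu},\frac{\delta k}{\delta a}\right).
\]
By \eqref{dynamics} and \eqref{S_generator}, Hamilton's equations for this bracket are \eqref{ALP}.

\paragraph{Reduced dynamics.} Let $H:T^*G\times V^*\to\mathbb{R}$ be invariant under $(\beta,a)\mapsto(\beta g,\theta_g(a))$. Denote by $h$ its restriction to $\s^*=\g^*\times V^*$, and put $H_{a_0}:=H(\cdot,a_0)$ for $a_0\in V^*$.

\begin{theorem}[Gay-Balmaz and Ratiu]\label{S_theorem}
Let $\beta(t)\in T^*_{g(t)}G$ be a curve and put $\mu(t):=\beta(t)g(t)^{-1}$. The following two statements are equivalent.
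\begin{itemize}
\item[\bf i] The curve $\beta(t)$ solves Hamilton's equations for $H_{a_0}$ on $T^*G$.
\item[\bf ii] There is a curve $a(t)$ with $a(0)=\theta_{g(0)^{-1}}(a_0)$ such that $(\mu,a)$ solves \eqref{ALP} and $\dot g=(\delta h/\delta\mu)\,g$.
\end{itemize}
When they hold, $a(t)=\theta_{g(t)^{-1}}(a_0)$.
\end{theorem}

\begin{proof}
Write a point of $T^*S$ in the two ways
\[
(\beta,u,b)=\Psi_{(g,u)}(\mu,0,a)=(\mu g,u,\theta_g(a)).
\]
By invariance, $(h\circ\psi)(\beta,u,b)=H(\beta,b)$, which does not depend on $u$. In the variables $(\beta,u,b)$, Hamilton's equations for $h\circ\psi$ are therefore
\[
\dot\beta=X_{H_b}(\beta),\qquad\dot b=0,\qquad\dot u=\frac{\delta H}{\delta b}.
\]
In the variables $(g,u,\mu,a)$, by \eqref{dynamics}, the same equations consist of \eqref{ALP} and
\[
\dot g=\frac{\delta h}{\delta\mu}\,g,\qquad\dot u=\rho_g\left(\frac{\delta h}{\delta a}\right).
\]
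In both systems $u$ appears on no right hand side, so its equation can always be solved by a quadrature. Hence \textbf{i} and \textbf{ii} both say that $\beta(t)$ is the first component of an integral curve of $X_{h\circ\psi}$ with $b(0)=a_0$. Along such a curve, $\theta_{g(t)}(a(t))=b(t)=a_0$.
\end{proof}

For $g(0)=e$ the initial condition is $a(0)=a_0$, as in the original statement. The equation for $\dot g$ is left implicit there. It is needed for \textbf{ii} to imply \textbf{i}, as one sees by taking $H=0$ and $\beta(t)=0_{g(t)}$ with $g(t)$ nonconstant.

\section{Application to Complex Fluids}

We indicate, at the formal level, how the fluid brackets arise. Let $\mathcal{D}$ be the fluid domain, and let $K$ be the group of order parameters, with Lie algebra $\mathfrak{k}$. Following \cite{GBRa2008}, let $G=\operatorname{Diff}(\mathcal{D})\,\circledS\,\mathcal{F}(\mathcal{D},K)$ act on connection forms $\gamma\in\Omega^1(\mathcal{D},\mathfrak{k})$ by
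\[
\theta_{(\varphi,\chi)}(\gamma)=\Ad_{\chi^{-1}}\varphi^*\gamma+\chi^{-1}T\chi.
\]
The generator of $(\mathbf{u},\nu)\in\g$ is $\mathcal{L}_{\mathbf{u}}\gamma+\dd^\gamma\nu$, where $\mathcal{L}$ is the Lie derivative and $\dd^\gamma\nu=\dd\nu+[\gamma,\nu]$. The last three terms of \eqref{S_bracket} add up to $\langle a\xi+\dd c(\xi),w\rangle-\langle a\eta+\dd c(\eta),u\rangle$, which involves only the generators of $\theta$. With $\mu=(\mathbf{m},\kappa)$, the contribution of $\gamma$ to $\{h,k\}^+_\sigma$ is thus
\[
\int_{\mathcal{D}}\left[\left(\mathcal{L}_{\frac{\delta h}{\delta\mathbf{m}}}\gamma+\dd^\gamma\frac{\delta h}{\delta\kappa}\right)\cdot\frac{\delta k}{\delta\gamma}-\left(\mathcal{L}_{\frac{\delta k}{\delta\mathbf{m}}}\gamma+\dd^\gamma\frac{\delta k}{\delta\kappa}\right)\cdot\frac{\delta h}{\delta\gamma}\right]\mathrm{vol}.
\]
This is the term shared by the brackets of Yang-Mills magnetohydrodynamics, where $\gamma$ is the gauge potential, and of superfluids, where $K=S^1$ and $\gamma$ is the superfluid velocity one-form.

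\end{document}
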